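\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\frac{d}{d\theta}}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Global solutions for dissipative Kirchhoff equations without Lipschitz continuity or mild degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study global solvability in Sobolev spaces for
$$\ep u''+(1+t)^{-p}u'+m(|A^{1/2}u|^2)Au=0,\qquad u(0)=u_0,\quad u'(0)=u_1,$$
where $A$ is any nonnegative self-adjoint operator and $0\le p\le1$.

For $p=0$, mildly degenerate data and small $\ep$, we prove existence and uniqueness of a global solution when $m$ is merely continuous, nondecreasing, and positive away from the origin. The result extends to $p<1$ for smoother data if $m$ vanishes at the origin at least like a power. We then remove the condition $m(|A^{1/2}u_0|^2)>0$ for sufficiently regular data, with a threshold for $\ep$ which is uniform on bounded sets. This is done for locally Lipschitz nondecreasing $m$ when $p=0$, and for $m(\sigma)=\sigma^\gamma$ when $p\le1$. For these powers we also reach the minimal regularity $D(A^{3/4})\times D(A^{1/4})$. When $p<1$, no smallness of $\ep$ is needed on an open dense subset of this space.

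\medskip
\noindent{\bf Mathematics Subject Classification:} 35L80, 35L90, 35B25, 35B40.

\medskip
\noindent{\bf Key words:} Kirchhoff equations, degenerate damped hyperbolic equations, non-Lipschitz nonlinearity, weak dissipation, global existence.
\end{abstract}

\section{Introduction}

In this paper $H$ is a real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a densely defined nonnegative self-adjoint operator on $H$. We do not require $A$ to be coercive or to have eigenvectors. Given $\ep>0$, $p\in[0,1]$ and a continuous function $m:[0,+\infty)\to[0,+\infty)$, we set $b(t)=(1+t)^{-p}$ and study the problem
\begin{equation}\label{pbm}
\ep u''+b(t)u'+m(|A^{1/2}u|^2)Au=0,\qquad u(0)=u_0,\quad u'(0)=u_1.
\end{equation}
When $A=-\Delta$ this is Kirchhoff's model of a damped string or membrane. The coefficient $c(t)=m(|A^{1/2}u(t)|^2)$ is the tension, so it is natural for $m$ to be nondecreasing. The equation is \emph{degenerate} if $m$ has zeros. The data are then \emph{mildly degenerate} if $c(0)>0$, and \emph{really degenerate} if $c(0)=0$.

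For $p=0$ and small $\ep$, global existence is due to de Brito \cite{debrito} and Yamada \cite{yamada} in the nondegenerate case. The mildly degenerate case was treated by Nishihara and Yamada \cite{ny}, Ghisi and Gobbino \cite{gg-diss}, and Ghisi \cite{g-nonlip}. Weak dissipation ($p>0$) was studied in \cite{gg-ndg,gg-weak,g-weak} and in the papers quoted there. For $m(\sigma)=\sigma^\gamma$, $p=0$ and a coercive $A$ with a basis of eigenvectors, Ghisi \cite{g-lim} found the exact asymptotic profile of these solutions. Decay-error estimates followed in \cite{gg-error}.

The existence proofs in this literature rest on an a priori estimate of the form
\begin{equation}\label{basic}
\ep|c'(t)|\le b(t)c(t).
\end{equation}
This estimate determines the scope of the theory. The function $m$ must be locally Lipschitz away from the origin, and the tension must not vanish at $t=0$. For degenerate equations with $p>0$ one also needs a bound on $\sigma m'(\sigma)/m(\sigma)$.

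The survey \cite{survey} lists the following as open problems: really degenerate data, data in the space $D(A^{3/4})\times D(A^{1/4})$ of the local theory \cite{ag,ap}, and large $\ep$. It also expresses doubts that general degenerate nonlinearities can be treated when $p>0$. For really degenerate smooth data we know only of local results, such as \cite{emm}. For a general non-Lipschitz $m$ even local theory fails in Sobolev spaces, at least without dissipation \cite{gg-loss}.

Our main point is that \eqref{basic} can be replaced by monotonicity. For instance, when $p=0$,
$$W=-\langle Au,u'\rangle-\ep|A^{1/2}u'|^2-c|Au|^2\qquad\text{satisfies}\qquad \ep W'+W=-\ep c'|Au|^2 .$$
If $W>0$, then $|A^{1/2}u|$ decreases. For a nondecreasing $m$ the tension then decreases too, however abruptly, and this keeps $W$ positive. Starting from this remark we show that $|A^{1/2}u|$ has at most one critical point. This gives global existence and uniqueness with no modulus of continuity for $m$. For really degenerate data we show that the tension has at most one deep minimum, which costs only a finite number of derivatives.

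Several ingredients come from earlier work. The quantity $Z/a$ in Proposition~\ref{trap} is the hyperbolic Dirichlet quotient introduced by Ghisi (see \cite{g-nonlip,gg-weak}). The idea of estimating the product of the tension and the Dirichlet quotient appears in \cite{g-weak}. That a nonzero first or second derivative of $|A^{1/2}u|^2$ restores uniqueness was discovered, for Gevrey-type data, in \cite{gg-uniq}. Regularized energies go back to \cite{cds}, and the distinction between slow and fast solutions follows \cite{ghh}.

Section~\ref{sec:st} recalls what is known and contains the statements. Section~\ref{sec:pr} begins with the linear estimates, and then proves the four theorems.

\section{Statements}\label{sec:st}

\subsection{Notations and preliminaries}

For $s\ge1$ we put $\HH_s=D(A^{s/2})\times D(A^{(s-1)/2})$. A solution of \eqref{pbm}, in the sense of distributions, is \emph{of class $\HH_s$} if $(u,u')$ is continuous with values in $\HH_s$. Thus $\HH_2=D(A)\times D(A^{1/2})$ gives the usual strong solutions. Uniqueness is always meant within the stated class.

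For comparison only, we summarize the known results.

\begin{thmbibl}\label{A}
Let $(u_0,u_1)\in\HH_2$ and $m(|A^{1/2}u_0|^2)>0$. Then for small $\ep$ problem \eqref{pbm} has a unique global solution of class $\HH_2$ in each of the following cases:
\begin{itemize}
\item $p=0$ and $m$ is locally Lipschitz \cite{gg-diss};
\item $p\le1$, $m$ is locally Lipschitz, and $\inf m>0$ \cite{gg-ndg};
\item $p\le1$, $m(\sigma)=\sigma^\gamma$, and either $A$ is coercive, or $\gamma\ge1$, or $p\le\gamma/(\gamma+2)$ \cite{gg-weak,g-weak}.
\end{itemize}
\end{thmbibl}

\subsection{Statements}

The first result removes Lipschitz continuity.

\begin{thm}\label{t1}
Let $m$ be continuous and nondecreasing, $A^{1/2}u_0\ne0$, and $m(|A^{1/2}u_0|^2)>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $p=0$, $m(\sigma)>0$ for $\sigma>0$, and $(u_0,u_1)\in\HH_2$.
\item[(b)] $p\in[0,1)$, $m(\sigma)=O(\sigma^\gamma)$ as $\sigma\to0$ for some $\gamma>0$, and $(u_0,u_1)\in\HH_s$ with
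\begin{equation}\label{s}
s\ge3,\qquad s>2+1/\gamma .
\end{equation}
\end{enumerate}
Then for every small enough $\ep$ problem \eqref{pbm} has a unique global solution of class $\HH_2$. Moreover $|A^{1/2}u(t)|$ is strictly decreasing for $t\ge C\ep$, with $C$ independent of $\ep$.
\end{thm}

The second one removes mild degeneracy.

\begin{thm}\label{t2}
Assume one of the following.
\begin{enumerate}
\item[(a)] $p=0$, $m$ is locally Lipschitz and nondecreasing, and $s=3$.
\item[(b)] $p\in[0,1]$, $m(\sigma)=\sigma^\gamma$ with $\gamma>0$, and $s$ satisfies \eqref{s}.
\end{enumerate}
Then for every $R>0$ there exists $\ep_0>0$ with the following property. For all $\ep\le\ep_0$ and \emph{all} data with $\|(u_0,u_1)\|_{\HH_s}\le R$, problem \eqref{pbm} has a unique global solution of class $\HH_2$.
\end{thm}

The third one concerns minimal regularity.

\begin{thm}\label{t3}
Let $m(\sigma)=\sigma^\gamma$ with $\gamma>0$, let $p\in[0,1]$, and let $(u_0,u_1)\in\HH_{3/2}$ with $A^{1/2}u_0\neq0$. Then for every small enough $\ep$ problem \eqref{pbm} has a unique global solution of class $\HH_{3/2}$. If $p<1$, then also
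\begin{equation}\label{lim}
\lim_{t\to+\infty}(1+t)^{p+1}|A^{1/2}u(t)|^{2\gamma}=\frac{p+1}{2\gamma\nu^2}\in(0,+\infty].
\end{equation}
Here $\nu^2$ is the infimum of all $\sigma>0$ such that the spectral projection of $A$ on $(0,\sigma]$ does not annihilate both $u_0$ and $u_1$.
\end{thm}

In the last one there is no smallness assumption.

\begin{thm}\label{t4}
Let $A$ be unbounded, $m(\sigma)=\sigma^\gamma$ with $\gamma>0$, and $p\in[0,1)$. For every $\ep>0$ there is an open dense subset of $\HH_{3/2}$ on which problem \eqref{pbm} has a unique global solution of class $\HH_{3/2}$. For these solutions $A^{1/2}u$ never vanishes, and the limit in \eqref{lim} exists in $(0,+\infty]$.
\end{thm}

We add some comments.
\begin{itemize}
\item In Theorem~\ref{t1} the function $m$ may be singular, or flat at the origin. In case (b) it may vanish on a whole interval, as for a slack string.
\item If $p=0$ and $m(\sigma)=\sigma^\gamma$, the map $u(t)\mapsto k^{1/(2\gamma)}u(kt)$ changes $\ep$ into $\ep/k$. So for each fixed $\ep$, Theorem~\ref{t2} gives global existence in a full neighbourhood of the origin of $\HH_s$. Theorem~\ref{A} covers no such neighbourhood.
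\item For $p=0$, formula \eqref{lim} is the limit found in \cite{g-lim}, now without coercivity or eigenvectors.
\item Theorem~\ref{t4} is an analogue, for degenerate equations and weak dissipation, of a result of Manfrin \cite{manfrin}.
\item We do not treat $p=1$ in Theorem~\ref{t1}, or really degenerate data which are only in $\HH_2$. Nor do we decide what happens for \emph{all} large data; for blow-up with an external force see \cite{gg-blow}.
\end{itemize}

\section{Proofs}\label{sec:pr}

By the spectral theorem we may assume that $H$ is an $L^2$ space and that $A$ is multiplication by $\lambda^2$, with $\lambda=\lambda(\xi)\ge0$. Integrals with no differential are taken in $\xi$. A solution is \emph{band-limited} if it is supported where $\lambda$ is bounded. We write
$$x=\lambda u,\qquad x_i=\lambda u_i,\qquad S=|x|^2,\qquad c=m(S),\qquad h=x_1^2+(1+\lambda^2)x_0^2 .$$

We mostly use the time $\theta=\ep^{-1}\int_0^tb(t')\,dt'\in[0,+\infty)$, and a dot denotes $d/d\theta$. The equation becomes
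\begin{equation}\label{eq}
\ddot u+(1-\mu)\dot u+aAu=0,\qquad a=\ep c/b^2,\qquad \mu=-\dot b/b=\ep p(1+t)^{p-1}.
\end{equation}
Note that $\mu$ is nonincreasing, $\mu\le\ep$, and $1+t\le e^{\ep\theta}$. Outside the proof of Theorem~\ref{t4} we always take $\ep\le1/8$. We set $\Theta=\int_0^\theta(1-\mu)\,d\theta'$ and
$$B=|Au|^2,\qquad K=|\dot x|^2,\qquad V=aB,\qquad F=K+V,\qquad D=-\langle x,\dot x\rangle .$$
For band-limited solutions we have
\begin{equation}\label{id}
\dot S=-2D,\qquad \dd(e^\Theta D)=e^\Theta(V-K),\qquad \dot F=-2(1-\mu)K+\dot aB .
\end{equation}

After the preliminaries we prove Theorems~\ref{t1}, \ref{t3}, \ref{t2} and \ref{t4}, in this order.

\subsection{Linear equations and estimates}

Each component $y$ of $u$ or $x$ solves $\ep y''+by'+\lambda^2cy=0$. We recall the classical bound, valid for $t'\le t$ when $c$ is positive and of bounded variation:
\begin{equation}\label{bv}
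(\ep y'^2+\lambda^2cy^2)(t)\le(\ep y'^2+\lambda^2cy^2)(t')\,\exp\big(\mathrm{Var}_{[t',t]}\log c\big).
\end{equation}
If $c\ge0$ is nonincreasing, the exponential can be omitted. In the time $\theta$ the scalar equation is
$$\ddot y+(1-\mu)\dot y+zy=0,\qquad z=\lambda^2a .$$
We put $E=\dot y^2+(1+z)y^2$ and $J=E/\sqrt{1+z}$, so that $y^2+2|y\dot y|\le2J$. When $E$ and $J$ are used for a solution $u$, they refer to the components of $x$.

\begin{lemma}\label{lin}
On $[\sigma,\theta]$ let $\mu\le1/8$, and let $z\ge0$ be absolutely continuous. Put $I=\int_\sigma^\theta\min\{z,1\}\,d\theta'$. The following hold with an absolute constant $C$.
\begin{enumerate}
\item If $\dot z\le z/2$, then $E(\theta)\le Ce^{-I/6}E(\sigma)$.
\item If $|\dot z|\le z/6$, then $J(\theta)\le Ce^{-I/12}J(\sigma)$.
\item If $\dot z\ge-Lz$ with $L\ge0$, and $\tau>0$, then $y^2+\dot y^2/(z+\tau^{-2})$ grows at most by the factor $e^{(L+1/\tau)(\theta-\sigma)}$.
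\item If $z>0$ and $\dot z\ge-z$, then $|y(\theta)|\le|y(\sigma)|+2|\dot y(\sigma)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mathcal E=\dot y^2+zy^2+y\dot y+(1-\mu)y^2/2$ lies between $E/10$ and $3E/2$. Under the assumption of (1),
$$\dot{\mathcal E}=-(1-2\mu)\dot y^2-(z-\dot z)y^2-\tfrac12\dot\mu y^2\le\big(-\tfrac16\min\{z,1\}+5|\dot\mu|\big)\mathcal E .$$
Since $\mu$ is monotone, (1) follows. Statement (2) follows from (1), because there $|\dd\log\sqrt{1+z}|\le\min\{z,1\}/12$.

The derivative of the energy in (3) is at most $(2\tau^{-2}y\dot y+L\dot y^2)/(z+\tau^{-2})$. This is at most $L+1/\tau$ times the energy.

In (4) the function $y^2+\dot y^2/z$ is nonincreasing. Hence, after a zero of $\dot y$, $|y|$ never exceeds its value at that zero. So the solution with data $(1,0)$ is bounded by $1$. The solution with data $(0,1)$ satisfies $\ddot y\le-\frac78\dot y$ up to the first zero of $\dot y$, so it is bounded by $8/7$.
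\end{proof}

Next let $w$ be a band-limited solution of the linear equation $\ddot w+(1-\mu)\dot w+aAw=0$. Where $w\ne0$ we put
$$r=|w|,\quad \omega=w/r,\quad X=\dot r/r,\quad N=|\dot\omega|,\quad Q=|A^{1/2}\omega|^2,\quad Z=aQ+N^2 .$$
Then $X^2+N^2=|\dot w|^2/r^2$. Taking the scalar product of the equation with $\omega$ and with $\dot\omega$, we get
\begin{equation}\label{XZ}
\dot X=-(1-\mu+X)X+N^2-aQ,\qquad \dot Z=\dot aQ-2(1-\mu+2X)N^2 .
\end{equation}

\begin{lemma}\label{ric}
Let $w(\sigma)\ne0$ and $X(\sigma)\ge-1/4$. On $[\sigma,\theta]$ let $\mu\le1/8$, and let $aQ\le1/8$ wherever $w\neq0$. Then $w\ne0$ and $X\ge-1/4$ on $[\sigma,\theta]$, and
$$r^2(\theta)\ge r^2(\sigma)\exp\Big(-1-4\int_\sigma^\theta aQ\,d\theta'\Big).$$
\end{lemma}

\begin{proof}
Let $Y=\max\{-X,0\}$. As long as $Y\le1/4$, \eqref{XZ} gives $\dot Y\le-\frac58Y+aQ$ almost everywhere. The right-hand side is negative for $Y$ near $1/4$, so the bound $Y\le1/4$ persists. Integrating, we get $\int_\sigma^\theta Y\,d\theta'\le\frac12+2\int_\sigma^\theta aQ\,d\theta'$.
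\end{proof}

Solutions will be obtained as limits of \emph{approximations}. The $n$-th approximation solves \eqref{pbm} with the data multiplied by $1_{\{\lambda\le n\}}$, and with $m$ replaced by $m_n\ge0$. Here $m_n\to m$ locally uniformly, and either $m_n\in C^1$ or $m_n(\sigma)=\sigma^\gamma$. In both cases we have an ordinary differential equation with a $C^1$ right-hand side. Its solution is global, because the usual energy bounds $|u'|$. We omit the index $n$ when there is no risk of confusion.

\begin{lemma}\label{comp}
Suppose that for every $T$ there is an integrable $g_T$ such that, for large $n$, the approximations satisfy $x(t,\xi)^2\le g_T(\xi)$ on $[0,T]$. Then a subsequence converges, componentwise in $C^1_{\rm loc}$, to a global componentwise solution of \eqref{pbm}.
\end{lemma}

\begin{proof}
The coefficients $c_n$ are locally bounded, so a subsequence converges weakly$^*$ to some $c$ on every bounded interval. By Ascoli's theorem and linear uniqueness, each component converges in $C^1_{\rm loc}$ to the solution of the scalar equation with coefficient $c$. By dominated convergence $S_n\to S$ locally uniformly. Hence $c=m(S)$.
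\end{proof}

Pointwise bounds in $\xi$ pass to the limit. If they dominate the integrand of the squared $\HH_s$ norm, the limit is of class $\HH_s$. For $\lambda\le1$ such bounds are automatic.

\begin{lemma}\label{duh}
Let $u$ and $v$ be solutions of class $\HH_2$ on $[t_0,t_1]$ with the same data at $t_0$. Let $S,c$ refer to $u$, and $\tilde S,\tilde c$ to $v$. Assume that the scalar solutions with coefficient $c$ and data $y(t')=0$, $y'(t')=1$ satisfy
\begin{equation}\label{green}
|y(t)|\le C(t-t')\qquad\text{for all }\lambda\ge0,\quad t_0<t'<t\le t_1 .
\end{equation}
Then
\begin{equation}\label{star}
|S(t)-\tilde S(t)|\le C'\int_{t_0}^t(t-t')\,|c(t')-\tilde c(t')|\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
The difference $u-v$ solves the linear equation with coefficient $c$ and source $(\tilde c-c)Av$. We estimate it in $H$ by Duhamel's formula, and use $S-\tilde S=\langle A(u+v),u-v\rangle$.
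\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We extend $m$ by $m(0)$ to negative arguments and take $m_n(\sigma)=n\int_{\sigma-1/n}^\sigma m(\sigma')\,d\sigma'$. These functions are $C^1$, nondecreasing, and not larger than $m$. Put $S_0=|x_0|^2$, $c_0=m(S_0)$ and $B_0=|Au_0|^2$; all three are positive. We first work with the approximations. Constants do not depend on $n$ large or $\ep$ small.

\paragraph{\textsc{The initial layer}}
Let $\ell=c_0B_0/4$ and $\theta_0=2(1+|x_0||x_1|)/\ell$, and fix $\theta_1\ge\theta_0$. We claim that for $\ep$ small, depending on $\theta_1$, on $[0,\theta_1]$ we have
\begin{equation}\label{layer}
c_0/2\le c\le2c_0,\qquad V\ge\ell\ep,\qquad K\le V/2,\qquad K=o(\ep),\qquad \dot x^2+zx^2\le C\ep h,
\end{equation}
with $C$ independent of $\theta_1$.

Consider the largest initial subinterval on which $K\le V$ and $c_0/2\le c\le2c_0$. By \eqref{id}, $e^\Theta D$ is nondecreasing there. So $S$, and hence $c$, is first nondecreasing and then nonincreasing. The positive variation of $\log a$ is therefore at most $\log4+2\ep\theta_1\le\log8$. The derivative of $\dot x^2+zx^2$ is at most $\dot zx^2$, and the last bound in \eqref{layer} follows.

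From that bound and the equation we get, pointwise in $\xi$,
$$|x-x(0)|\le C\theta_1\sqrt{\ep h},\qquad |\dot x|\le C(1+\theta_1\lambda)\,\ep\sqrt h .$$
So $K=o(\ep)$ by dominated convergence. Moreover $S\to S_0$ and $\liminf B\ge B_0$, uniformly, as $\ep\to0$ and $n\to\infty$. Hence \eqref{layer} holds on the subinterval, with strict bounds on $c$. By continuity the subinterval is the whole of $[0,\theta_1]$.

Now \eqref{id} gives $e^\Theta D\ge-\ep|x_0||x_1|+\ell\ep\theta/2\ge\ep$ on $[\theta_0,\theta_1]$. Let $[\theta_0,T]$, with $T\ge\theta_1$, be an interval on which $D\ge0$, so that $c$ is nonincreasing there. We prove that
\begin{equation}\label{Dpos}
e^\Theta D\ge\ep/2\qquad\text{on }[\theta_1,T].
\end{equation}
By continuity, \eqref{Dpos} then holds on $[\theta_1,+\infty)$.

\paragraph{\textsc{Proof of \eqref{Dpos} in case (a)}}
Fix $\Lambda$ so that $w=1_{\{\lambda\le\Lambda\}}Au$ satisfies $|w(0)|^2\ge B_0/2$. For this $w$ we have $aQ\le2\ep c_0\Lambda^2$ and $X(0)=O(\ep)$. So Lemma~\ref{ric} gives
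\begin{equation}\label{low}
B\ge|w|^2\ge\ell'e^{-\theta/2}\quad\text{on }[0,T],\qquad \ell'=B_0/(2e).
\end{equation}
Since $\mu=0$, \eqref{id} yields $\dd\big(e^\theta(D-F)\big)=-e^\theta\dot aB$, which is nonnegative on $[\theta_0,T]$. Therefore, for $\theta\in[\theta_1,T]$,
\begin{align*}
e^\theta D(\theta)&\ge-e^{\theta_0}F(\theta_0)+e^\theta a(\theta)B(\theta)-\int_{\theta_1}^\theta e^{\theta'}\dot aB\,d\theta'\\
&\ge-Ce^{\theta_0}\ep+\ell'e^{\theta_1/2}a(\theta_1).
\end{align*}
We have $a(\theta_1)\ge\ep c_0/2$, and $C$ does not depend on $\theta_1$. It is enough to take $\theta_1$ large.

\paragraph{\textsc{Proof of \eqref{Dpos} in case (b)}}
Take $\theta_1=\theta_0$, $k=s-2\ge1$ and $\alpha=\gamma-1/k>0$. The function $(1+\lambda)^{2k}h$ is integrable. By \eqref{layer} and Lemma~\ref{lin}(1), on $[0,T]$ we have
\begin{equation}\label{Eb}
E\le Ch\exp\Big(-\frac16\int_0^\theta\min\{z,1\}\,d\theta'\Big).
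\end{equation}
In particular $S$, $\int\lambda^{2k}x^2$ and $\int_{\lambda>0}u^2$ are bounded. By interpolation and the bound $m(S)\le CS^\gamma$,
\begin{equation}\label{interp}
C^{-1}S^2\le B\le CS^{1-1/k},\qquad V\le C\ep b^{-2}S^{1+\alpha}.
\end{equation}
The main step is to show that on $[0,T]$
\begin{equation}\label{crit}
a|Ax|^2=\int\lambda^2zx^2\le B/8 .
\end{equation}

The set $\{z\le1/16\}$ contributes at most $B/16$. Suppose instead that $z>1/16$ at time $t$. Since $c(t')\ge c(t)/4$ for $t'\le t$, we have $z\ge1/256$ on $[t/2,t]$. In the time $\theta$ this interval has length at least $tb(t)/(2\ep)\ge(1-p)\theta/2$. So by \eqref{Eb} there is $\beta=\beta(p)>0$ such that
\begin{equation}\label{tail}
\int_{z>1/16}\lambda^2zx^2\le Ce^{-2\beta\theta}\int_{z>1/16}\lambda^2h\le o(1)\,e^{-\beta\theta}.
\end{equation}
Here $o(1)\to0$ as $\ep\to0$, uniformly in $\theta$, because $z\le2c_0\ep e^{2\ep\theta}\lambda^2$.

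We now bound $B$ from below on an initial interval where \eqref{crit} holds. There $aB/S\le1/8$, since $B^2\le S|Ax|^2$. So Lemma~\ref{ric} applies to $w=x$ on every subinterval. Given $t$, put $S_*=\frac12S_0(1+t)^{-2/\alpha}$. If $S(t)<S_*$, let $t'<t$ be the last time at which $S=S_*$. By \eqref{interp}, the integral of $aQ\,d\theta$ between $t'$ and $t$ is at most $C(1+t)^2S_*^\alpha\le C$. Hence $S(t)\ge S_*/C$ in any case. For $\ep$ small this gives
$$B\ge C^{-1}(1+t)^{-4/\alpha}\ge C^{-1}e^{-\beta\theta}.$$
Together with \eqref{tail}, this improves the constant in \eqref{crit} to $3/32$. Since \eqref{crit} holds strictly at $\theta=0$, it holds on the whole of $[0,T]$.

Finally, by \eqref{crit},
$$\dd(e^\Theta K)=-e^\Theta\big((1-\mu)K+2a\langle Ax,\dot x\rangle\big)\le e^\Theta\big(-\tfrac12K+\tfrac83a^2|Ax|^2\big)\le\tfrac12e^\Theta(V-K).$$
So by \eqref{id} the function $e^\Theta(D-2K)$ is nondecreasing. Its value at $\theta_1$ is at least $\ep-o(\ep)$, and \eqref{Dpos} follows.

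\paragraph{\textsc{Existence}}
In case (a), \eqref{low} gives $S\ge\Lambda^{-2}\ell'e^{-\theta/2}$. So on bounded intervals $c$ is bounded away from zero, uniformly for large $n$. Its variation is at most $4c_0$, and we use \eqref{bv}. In case (b) we use \eqref{Eb}.

In both cases Lemma~\ref{comp} gives a global solution of class $\HH_2$. The first two identities in \eqref{id} pass to the limit, as do \eqref{layer} and the lower bounds on $e^\Theta D$. Hence $S\in C^2$ and $\dot S<0$ for $\theta\ge\theta_0$. Also, $S$ has at most one critical point, and $S''<0$ there.

\paragraph{\textsc{Uniqueness}}
Let $v$ be another solution of class $\HH_2$ which agrees with $u$ up to time $t_0$. There is $\beta>0$ such that $|S'(t)|\ge\beta(t-t_0)$ on $[t_0,t_0+2\tau]$ for all small $\tau$. On this interval $c$ is either nonincreasing, or nondecreasing with values in $[c_0/2,2c_0]$. So \eqref{bv} gives \eqref{green}.

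Put $\rho=\int_{t_0}^{t_0+\tau}|c-\tilde c|\,dt$, which is $o(\tau)$ as $\tau\to0$. By \eqref{star},
$$|S(t)-\tilde S(t)|\le C'\rho\,(t-t_0)\qquad\text{on }[t_0,t_0+\tau].$$
Let $d=2C'\rho/\beta$, so that $d\le\tau$ for small $\tau$. For $t\in[t_0+d,t_0+\tau]$ we have $|S(t\pm d)-S(t)|\ge\beta d(t-t_0)/2$. Hence $\tilde S(t)$ lies between $S(t-d)$ and $S(t+d)$.

Since $m$ is monotone, it follows that $|c(t)-\tilde c(t)|\le|c(t+d)-c(t-d)|$. We integrate this and use that $c$ is monotone:
$$\rho\le d\sup_{[t_0,t_0+\tau]}|c-\tilde c|+2d\,|c(t_0+2\tau)-c(t_0)|=o(1)\,\rho .$$
So $\rho=0$ for small $\tau$, and $u=v$ on $[t_0,t_0+\tau]$. \qed

\subsection{A trapping region}

In this subsection and the next one $m(\sigma)=\sigma^\gamma$. Given $\Lambda>0$, the quantities $r,X,N,Q,Z$ refer to $w=1_{\{\lambda\le\Lambda\}}x$. We put $j=r^{-2}\int_{\lambda>\Lambda}J$.

\begin{prop}\label{trap}
There is $\delta=\delta(\gamma)\in(0,1/8)$ with the following property. Let $u$ be a global solution of class $\HH_{3/2}$. Assume that at some time $\sigma$
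\begin{equation}\label{cone}
w\ne0,\qquad \max\{\mu,|X|,j\}\le\delta,\qquad Z\le\delta\min\{\Lambda^2a,1\}.
\end{equation}
Then at all later times $w\ne0$, $|\dot a|\le a/6$ and $Z\le1/8$. Moreover $Z/a$ decreases to a limit $\nu_\ep^2$, and $\int_\sigma^\infty a\,d\theta=+\infty$.

If $p<1$, then $Z\to0$, $\dot a/a\to0$ and $X/a\to-\nu_\ep^2$, and \eqref{lim} holds with $\nu_\ep$ in place of $\nu$.
\end{prop}

\begin{proof}
Constants depend only on $\gamma$, and $\delta$ is small. Consider the largest interval starting at $\sigma$ on which $\max\{|X|,Z,j\}\le\sqrt\delta$. The set $\{\lambda>\Lambda\}$ contributes at most $2jr^2$ to $S$ and to $|\dot S|$. Hence
$$\dot a/a=2\gamma X+f,\qquad |f|\le C(\mu+j).$$
In particular $|\dot a|\le a/6$, and \eqref{XZ} gives
\begin{equation}\label{Z}
\dot Z=\frac{\dot a}aZ-\Big(2-2\mu+4X+\frac{\dot a}a\Big)N^2\le\frac{\dot a}aZ-N^2 .
\end{equation}
So $Z/a$ is nonincreasing, and therefore $aQ\le Z\le\sqrt\delta\min\{\Lambda^2a,1\}$.

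Let $\Gamma=\int_\sigma^\theta\min\{\Lambda^2a,1\}\,d\theta'$. Lemma~\ref{ric} and Lemma~\ref{lin}(2) give
\begin{equation}\label{j}
r^2\ge r^2(\sigma)\,e^{-1-4\sqrt\delta\,\Gamma},\qquad j\le C\delta e^{-\Gamma/24}.
\end{equation}
Thus $|f|\le C\delta$. Next let $\Phi=Ze^{2\gamma X}$. Using \eqref{XZ}, \eqref{Z} and $N^2-aQ=2N^2-Z$, we find
\begin{align}
\dot\Phi&\le\Phi\,(f+2\gamma\mu X-2\gamma X^2-2\gamma Z)-(1-4\gamma Z)N^2e^{2\gamma X}\notag\\
&\le\Phi\,(|f|+2\gamma\mu-\gamma\Phi).\label{Phi}
\end{align}
Hence $Z\le C\delta$. Finally $\dd|X|\le-\frac12|X|+Z$ by \eqref{XZ}, so $|X|\le C\delta$. All three bounds have improved, so the interval is $[\sigma,+\infty)$.

If $\Gamma$ were bounded, then by \eqref{j} both $r$ and $a$ would be bounded away from zero. This contradicts the boundedness of $\Gamma$. So $\Gamma\to+\infty$ and $j\to0$.

Now let $p<1$. Then $\mu\to0$ and $f\to0$. By \eqref{Phi}, $Z\to0$, and consequently $X\to0$ and $\dot a/a\to0$. By \eqref{Z}, $N^2/a$ is integrable in $\theta$. The equation
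$$\dd\frac Xa=-\Big(1-\mu+X+\frac{\dot a}a\Big)\frac Xa-\frac Za+\frac{2N^2}a$$
then shows that $X/a\to-\nu_\ep^2$. Since $c/r^{2\gamma}\to1$, we get
$$\frac d{dt}\,r^{-2\gamma}=-2\gamma\,\frac Xa\,\frac c{r^{2\gamma}}\,(1+t)^p=\big(2\gamma\nu_\ep^2+o(1)\big)(1+t)^p .$$
Integration gives the limit.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\paragraph{\textsc{Existence}}
Let $\Lambda$ be large and $n\ge\Lambda$. At $t=0$ the approximations satisfy $a\asymp\ep$ and
$$j\le C\int_{\lambda>\Lambda}(\lambda u_1^2+\lambda^3u_0^2),\qquad Q\le C\Lambda,\qquad X^2+N^2\le C\Lambda^2\ep^2,$$
with constants depending only on the data and $\gamma$. Fix $\Lambda$ so that $j\le\delta$ and $Q\le\delta\Lambda^2/2$. Then \eqref{cone} holds at $t=0$ for small $\ep$, uniformly in $n$.

Therefore $|\dot a|\le a/6$ for all times. By \eqref{bv} and Lemma~\ref{comp} we obtain a global solution of class $\HH_{3/2}$. It also satisfies \eqref{cone} at $t=0$, so Proposition~\ref{trap} applies to it.

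\paragraph{\textsc{Uniqueness}}
We repeat the standard argument. Let $v$ be another solution of class $\HH_{3/2}$, and let $\tilde S,\tilde c$ refer to it. On bounded intervals, \eqref{bv} and Duhamel's formula give
$$|A^{1/4}(u-v)(t)|\le C\int_0^t|c-\tilde c|\,|A^{3/4}v|\,dt' .$$
Since $S>0$, we have $|c-\tilde c|\le C|S-\tilde S|\le C|A^{3/4}(u+v)|\,|A^{1/4}(u-v)|$. Gronwall's lemma gives $c=\tilde c$, and hence $u=v$.

\paragraph{\textsc{Proof of \eqref{lim}}}
Let $\Sigma=\{\lambda>0,\ (u_0,u_1)\ne(0,0)\}$, so that $\nu$ is the essential infimum of $\lambda$ on $\Sigma$. Since $Z/a\ge Q\ge\nu^2$, we have $\nu_\ep\ge\nu$.

Suppose that $\nu_\ep>\nu$, and take $\xi\in\Sigma$ with $\lambda<\nu_\ep$. Then $z\le Z\le1/8$ and $z\to0$. The quotient $q=\dot x(\cdot,\xi)/x(\cdot,\xi)$ solves
$$\dot q=-(1-\mu+q)q-z .$$
Assume that $q(0)\notin(-2,-1/4)$. If $q(0)\le-2$, then $\dot q\le-q^2/2$, so the component has a zero. Just after a zero, including a zero at $t=0$, we have $q>0$. Thus in all cases $q\ge-1/4$ at some time. This inequality persists, and from then on $\dd|q|\le-\frac58|q|+z$. Hence $q\to0$.

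As for $X/a$, it follows that $q/a\to-\lambda^2>-\nu_\ep^2$. Since $a$ is not integrable, $|x(\cdot,\xi)|/r\to+\infty$. But $S/r^2$ is bounded, so by Fatou's lemma this happens only on a null set.

We conclude that $-\ep u_1/u_0\in(1/4,2)$ almost everywhere on $\Sigma\cap\{\lambda<\nu_\ep\}$. Any two sets of this form meet in positive measure. So $\nu_\ep>\nu$ cannot occur for two values of $\ep$ with ratio at least $8$. Therefore $\nu_\ep=\nu$ for all small $\ep$. \qed

\subsection{Proof of Theorem \ref{t2}}

We show that each approximation has the following property, with $L$ independent of $n$:
\begin{equation}\label{V}
\exists\,\theta_*\in[0,+\infty]:\qquad \dot c\le0\ \text{ on }[0,\theta_*),\qquad \dot a\ge-La\ \text{ on }(\theta_*,+\infty).
\end{equation}
We take $\ep$ so small that $a(0)\le1$. Then $E(0)\le h$. By Lemma~\ref{lin}(1), as long as $c$ is nonincreasing we have
\begin{equation}\label{first}
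E\le Ch .
\end{equation}

\paragraph{\textsc{Proof of \eqref{V} in case (a)}}
We use the functions $m_n$ of the proof of Theorem~\ref{t1}, increased by $1/n$. As long as \eqref{V} holds with $L=1$, \eqref{first} and Lemma~\ref{lin}(4) give $x^2\le Ch$. Hence $S,B\le B_*$ for some $B_*=B_*(R)$.

Put $M=8B_*$, and take $\ep$ so small that $M\ep m_n'\le1/2$ on $[0,2B_*]$. Let $U=\dot S+Ma$. As long as $S,B\le2B_*$, \eqref{id} gives
$$\dot U\ge-(1-M\ep m_n')U+a\big(M(1-M\ep m_n')-2B\big)\ge-(1-M\ep m_n')U .$$
So $U$ stays nonnegative after the first time $\theta_*$ at which $U\ge0$. Before $\theta_*$ we have $\dot S<0$. After $\theta_*$ we have $\dot a=\ep m_n'\dot S\ge-M\ep m_n'a\ge-a$. Thus \eqref{V} holds with $L=1$, and so $S,B\le B_*$. By continuity this is true for all times.

\medskip
For case (b) we need a lemma. Let $m(\sigma)=\sigma^\gamma$, and let $u$ be a band-limited solution with $x\not\equiv0$. By uniqueness for ordinary differential equations, $(x,\dot x)$ never vanishes. So the zeros of $x$ are simple, $a$ is locally absolutely continuous, and $V/S$ extends continuously by $0$ at these zeros. We put $G=|x+\dot x|^2+V$.

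\begin{lemma}\label{dich}
There is $\eta=\eta(\gamma)\in(0,\delta)$ such that the following hold whenever $\mu\le\eta$ and $V\le\eta S$.
\begin{enumerate}
\item If $F>G$, then $\dot S<-S$ and $\dot F\le-F$.
\item If $\delta^2G/8\le F\le G$, then $\dot S\ge-S$, $\dot G\le G$, and $\dd(F/G)\le-F/G$.
\item If $F\le\delta^2G/8$, then \eqref{cone} holds, with strict inequalities, for all large $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G-F=S+\dot S$, $S\le2(F+G)$, and $|\dot a|B\le\eta(\gamma|\dot S|+2S)$. By \eqref{id},
$$\dot F=-2F+2V+2\mu K+\dot aB,\qquad \dot G=\mu\dot S+2\mu K-2V+\dot aB .$$
Hence $|\dot F+2F|+|\dot G|\le C\eta(F+G)$. This gives (1) and (2) when $\eta$ is a small multiple of $\delta^2$.

In (3), the inequality $G\le2S+2F$ gives $S>0$ and $F/S\le\delta^2/2$. For large $\Lambda$ we have $w=x$, $j=0$, $\Lambda^2a>1$, and $X^2+Z=F/S$.
\end{proof}

\paragraph{\textsc{Proof of \eqref{V} in case (b)}}
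We may assume that $x\not\equiv0$ and $\ep\le\eta$. Let $k=s-2$ and $\alpha=\gamma-1/k>0$. Constants depend only on $\gamma$, $s$ and $R$.

As long as $V\le\eta S$, the solution goes through the regimes (1), (2), (3) of Lemma~\ref{dich} in this order, possibly skipping some. It spends a time at most $\log(8/\delta^2)$ in regime (2). We follow it up to the first time, if any, at which (3) holds.

In regime (1), $c$ decreases, so \eqref{first} holds, and $F\le Ce^{-\theta}$. In regime (2) we have $\dot a\ge-\gamma a$, so Lemma~\ref{lin}(3) applies with $\tau=1$. Also $G$ grows there by a bounded factor. In both regimes we obtain
$$x^2\le Ch,\qquad S\le2(F+G)\le Ce^{-\theta}.$$
Interpolation as in \eqref{interp} now gives
$$V/S\le C\ep b^{-2}S^\alpha\le C\ep e^{(2\ep-\alpha)\theta}\le\eta/2$$
for $\ep\le\ep_0(\gamma,s,R)$. At $\theta=0$ this bound holds without any assumption. By continuity, $V\le\eta S$ persists until (3) holds.

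From that time on, Proposition~\ref{trap} gives $|\dot a|\le a/6$. This proves \eqref{V}, where $\theta_*$ is the end of regime (1) and $L=\gamma+1$.

\paragraph{\textsc{Existence}}
By \eqref{V}, \eqref{first} and Lemma~\ref{lin}(3), on bounded intervals $x^2+\dot x^2/(1+z)\le Ch$, uniformly in $n$. Hence $\lambda^2x^2+\dot x^2\le C(1+\lambda^2)h$, which is integrable because $s\ge3$. Lemma~\ref{comp} gives a global solution of class $\HH_2$.

\paragraph{\textsc{Uniqueness}}
We may assume that the times $\theta_*$ converge in $[0,+\infty]$. Before $\theta_*$, \eqref{green} follows from \eqref{bv}. After $\theta_*$, it follows from Lemma~\ref{lin}(3) with $\tau=\theta-\sigma$. These bounds pass to the limit, so \eqref{green} holds in a right neighbourhood of every $t_0$.

Let $v$ be another solution of class $\HH_2$ which agrees with $u$ up to $t_0$. Then \eqref{star} holds. In case (a), or if $S(t_0)>0$, the function $m$ is Lipschitz near $S(t_0)$, and Gronwall's lemma gives $c=\tilde c$ near $t_0$. It remains to consider case (b) with $x(t_0)=0$.

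Suppose that $x'(t_0)\ne0$. Then $S\ge\beta(t-t_0)^2$ near $t_0$ for some $\beta>0$. We also have $|c-\tilde c|\le C\max\{1,S^{\gamma-1}\}|S-\tilde S|$. So \eqref{star} gives
$$|c(t)-\tilde c(t)|\le C(t-t_0)^{2\min\{\gamma,1\}}\sup_{[t_0,t]}|c-\tilde c| ,$$
and again $c=\tilde c$ near $t_0$.

Suppose that $x'(t_0)=0$, and let $P$ be the projection onto $(\ker A)^\perp$. The energy $\ep|Pu'|^2+S^{\gamma+1}/(\gamma+1)$ is nonincreasing for both solutions, and it vanishes at $t_0$. So $c=\tilde c=0$ afterwards. \qed

\subsection{Proof of Theorem \ref{t4}}

The component in $\ker A$ solves a decoupled linear equation, so we may assume that $A$ is injective. We call a band-limited solution \emph{good} if $x$ never vanishes and \eqref{cone} holds strictly at some time, for some $\Lambda$ such that $w=x$. We show that the data of good solutions are dense, and that the conclusion holds in a neighbourhood of each of them.

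\paragraph{\textsc{Decay of band-limited solutions}}
Consider solutions supported in $\{1/n\le\lambda\le n'\}$, and put
$$\mathcal L=b^{-2/\gamma}\Big(|\dot u|^2+\langle u,\dot u\rangle+\frac12|u|^2+\frac{aS}{\gamma+1}\Big).$$
We have $b^{-2/\gamma}aS=\ep(b^{-2/\gamma}S)^{\gamma+1}$ and $S\ge|u|^2/n^2$. So \eqref{eq} gives, for some $\beta>0$,
$$\dot{\mathcal L}\le-b^{-2/\gamma}(|\dot u|^2+aS)+C\mu\mathcal L\le-\beta\min\{\mathcal L,\mathcal L^{\gamma+1}\}+C\mu\mathcal L .$$
Since $p<1$, we have $\mu\to0$. Hence $\mathcal L\to0$ and $a\le C\mathcal L^\gamma\to0$, uniformly for bounded data.

\paragraph{\textsc{Density}}
Nonzero data supported in $\{1/n\le\lambda\le n\}$ for some $n$ are dense. Let $\bar u$ be a solution with such data. Since $A$ is unbounded, there is a vector $e\ne0$ supported in a band $\{n<\lambda\le n'\}$.

By the previous step there is $T$ such that $\mu\le\eta$ and $n'^2a\le\eta$ for $t\ge T$. This holds for all solutions supported in $\{1/n\le\lambda\le n'\}$ whose data are close to those of $\bar u$. For $\kappa\in[0,1]$ and small $\zeta>0$, let $u$ be the solution with
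$$(u,\dot u)=(\bar u,\dot{\bar u})+\zeta(e,\kappa e)\qquad\text{at }t=T .$$
Its data at $t=0$ tend to those of $\bar u$ as $\zeta\to0$.

We apply Lemma~\ref{ric} to the part of $x$ in the new band. It gives $S\ge C_\zeta^{-1}e^{-\theta/2}$ for $t\ge T$. So regime (1) of Lemma~\ref{dich} cannot last forever. Regime (2) cannot either, and therefore (3) is reached.

It remains to exclude zeros in $[0,T]$. There $\bar u$ has finitely many zeros $t_i$. As $\zeta\to0$, the part of $u/\zeta$ in the new band converges uniformly to a solution $e_\kappa$ of the linear equation with the coefficient of $\bar u$. Two independent scalar solutions have no common zero. So for each $i$ there is at most one $\kappa$ with $e_\kappa(t_i)=0$. For any other $\kappa$ and small $\zeta$, the solution $u$ has no zeros in $[0,T]$, and it is good.

\paragraph{\textsc{Stability}}
Now let $\bar u$ be good, with \eqref{cone} strict at time $t=T'$. Take data at distance $\rho$ from those of $\bar u$ in $\HH_{3/2}$, and consider their approximations of order $n\ge\Lambda$. Consider the largest initial subinterval of $[0,T']$ on which
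$$|S-\bar S|+|S'-\bar S'|\le\tfrac12\min_{[0,T']}\bar S .$$
There $\log c$ and its variation are bounded. By \eqref{bv}, the part of the solution in $\{\lambda>\Lambda\}$ is $O(\rho)$ in $\HH_{3/2}$. It therefore contributes $O(\rho^2)$ to $S$ and $S'$.

The remaining part solves the same ordinary differential equation as $\bar u$, up to an error $O(\rho^2)$. By Gronwall's lemma it differs from $\bar u$ by $O(\rho)$, together with its derivative. So for small $\rho$ the subinterval is the whole of $[0,T']$, and \eqref{cone} holds at $T'$, uniformly in $n$.

Proposition~\ref{trap}, \eqref{bv} and Lemma~\ref{comp} now give a global solution of class $\HH_{3/2}$ with $S>0$. It is unique by the argument used for Theorem~\ref{t3}. It satisfies \eqref{cone} at $T'$, so Proposition~\ref{trap} also gives the limit. \qed

\end{document}
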